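\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\go{G^{(0)}}
\newcommand\ho{H^{(0)}}
\newcommand\op{\operatorname{op}}
\newcommand\supp{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\numberwithin{equation}{section}

\title{A short proof of Morita invariance for Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be an equivalence between Hausdorff ample groupoids $G$ and $H$, and fix a
commutative ring $R$ with identity. Clark and Sims proved that the locally constant,
compactly supported $R$-valued functions on $Z$ and on its opposite space form a
surjective Morita context between the Steinberg algebras of $G$ and $H$. We prove this
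directly from the definitions. Each compact open slice of $Z$ determines a homeomorphism
from a clopen subset of $G$ onto a clopen subset of $Z$. Composing with this
homeomorphism and its inverse shows both that the context is defined and that it is
surjective.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence between groupoids $G$ and $H$ is a space $Z$ that is a principal
$G$-bundle over the units of $H$ and, compatibly, a principal $H$-bundle over the units
of $G$. Muhly, Renault and Williams \cite{MRW} showed that, for second-countable locally
compact Hausdorff groupoids with Haar systems, $C_c(Z)$ completes to an imprimitivity
bimodule between the full groupoid $C^*$-algebras.

For an ample groupoid, the algebraic counterpart of $C^*(G)$ is the \emph{Steinberg
algebra} $A_R(G)$ of \cite{St10}. Clark and Sims \cite[Theorem~5.1]{CS} proved that an
equivalence of Hausdorff ample groupoids yields a surjective Morita context between their
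Steinberg algebras. Their proof starts from the linking groupoid of \cite[Lemma~2.1]{SW}
and shows by an argument with nets that it is \'etale. It then obtains the products from
the Steinberg algebra of that groupoid, and proves surjectivity separately by patching
bisections. Later proofs deduce Morita invariance from more general results, and allow
non-Hausdorff groupoids. Steinberg \cite{St14} identifies unitary modules with equivariant
sheaves and applies Moerdijk's theorem on classifying toposes. Meyer, Rodatz and Yusof
\cite{MRY} make the Steinberg algebra into a pseudofunctor on a bicategory of groupoid
correspondences. This involves identifying balanced tensor products with function modules
on composite correspondences, as Miller \cite{Miller} had done over $\mathbb{Z}$.

Here we prove the Clark--Sims theorem, with the same bimodules and pairings, using no
auxiliary groupoid, no sheaves and no computation of a tensor product. Let $W \subseteq Z$
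be a compact open set on which both anchor maps are injective. Translation by $W$ is a
homeomorphism $t_W$ between clopen subsets of $G$ and $Z$, and the left action and the
pairing $\psi$ into $A_R(G)$ satisfy
\[
    a \cdot 1_W = a \circ t_W^{-1}
    \quad\text{ and }\quad
    \psi(f, 1_{\overline{W}}) = f \circ t_W.
\]
Each formula shows that an operation takes values in the right space. Substituting the
first into the second shows that $\psi$ is onto. The remaining axioms are reindexings of
finite sums.

The ingredients are familiar, and our contribution is only this short route through them.
The formulas for the context are those of \cite{MRW} with counting measures. For smooth
functions on \'etale groupoids, the corresponding bimodule was studied by Mr\v{c}un
\cite[Section~V.3]{Mrcun}. Block and Daenzer \cite[Theorem~6.4]{BD} treat the pairing for
proper \'etale groupoids using local sections and a partition of unity.
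Lemma~\ref{lem:slices} is standard (compare \cite{AKM} and \cite[Section~4]{CS}), and
$t_W$ is the usual trivialisation of a principal bundle by a local section. We prove both
statements below.

\section{Preliminaries}

We write $\go$ for the unit space of a topological groupoid $G$, and $r$ and $s$ for its
range and source maps. The groupoid is \emph{\'etale} if $r$ and $s$ are local
homeomorphisms, and then $\go$ is open in $G$. An open set on which $r$ and $s$ are both
injective is an \emph{open bisection}. An \'etale groupoid is \emph{ample} if its compact
open bisections form a basis for its topology. In that case $\go$ also has a basis of
compact open sets. We make no countability assumptions.

A continuous map is \emph{proper} if compact sets have compact preimages. We use the
elementary fact that a proper map into a locally compact Hausdorff space is closed.

\section{Steinberg algebras}

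Fix a commutative ring $R$ with identity. For a Hausdorff space $X$, let $A_R(X)$ be the
$R$-module of locally constant functions $X \to R$ with compact support. When $G$ is a
Hausdorff ample groupoid, the convolution
\[
    (a * a')(\gamma) = \sum_{\alpha\beta = \gamma} a(\alpha)a'(\beta)
\]
makes $A_R(G)$ an associative $R$-algebra, its \emph{Steinberg algebra} \cite{St10}.

Suppose that $t : U \to V$ is a homeomorphism between clopen subsets $U \subseteq X$ and
$V \subseteq Y$, and that $f \in A_R(Y)$. We regard $f \circ t$ as a function on $X$ that
vanishes off $U$. It is locally constant with compact support $t^{-1}(V \cap \supp f)$, so
$f \circ t \in A_R(X)$.

\begin{lemma}\label{lem:span}
Let $\mathcal{O}$ be a cover of a Hausdorff space $X$ by clopen sets. Then $A_R(X)$ is
spanned by the indicator functions $1_K$ of compact open sets $K$ that lie in a member of
$\mathcal{O}$.
\end{lemma}
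\begin{proof}
An element of $A_R(X)$ takes finitely many nonzero values, each on a compact open set.
Such a set $K$ is covered by some $O_1, \dots, O_n \in \mathcal{O}$, and is the disjoint
union of the compact open sets $(K \cap O_i) \setminus \bigcup_{j<i} O_j$.
\end{proof}

\section{Groupoid equivalence}

Let $G$ and $H$ be Hausdorff ample groupoids. A \emph{left $G$-space} is a locally compact
Hausdorff space $Z$ with a continuous open surjection $r : Z \to \go$ and a continuous
action $(\gamma, z) \mapsto \gamma z$, defined on
$G * Z := \{(\gamma,z) : s(\gamma) = r(z)\}$. It is \emph{free} if $\gamma z = z$ only
when $\gamma$ is a unit, and \emph{proper} if $(\gamma,z) \mapsto (\gamma z, z)$ is a
proper map $G * Z \to Z \times Z$. Right $H$-spaces are defined in the same way, with
anchor map $s : Z \to \ho$.

\begin{dfn}[\cite{MRW}]
A \emph{$(G,H)$-equivalence} is a free and proper left $G$-space $Z$ that is also a free
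and proper right $H$-space, such that the actions commute and the anchor maps induce
homeomorphisms $Z/H \to \go$ and $G \backslash Z \to \ho$.
\end{dfn}

Fix a $(G,H)$-equivalence $Z$. The fibres of each anchor map are the orbits of the other
action, so freeness gives, for $x, y \in Z$,
\begin{equation}\label{eq:principal}
\begin{aligned}
    s(x) = s(y) &\iff x = \gamma y \text{ for a unique } \gamma \in G, \\
    r(x) = r(y) &\iff x = y\eta \text{ for a unique } \eta \in H.
\end{aligned}
\end{equation}
We denote the element $\gamma$ in the first line by $[x,y]$.

The \emph{opposite space} $Z^{\op} = \{\overline{z} : z \in Z\}$ is a copy of $Z$ with
left and right exchanged:
\[
    r(\overline{z}) = s(z), \qquad s(\overline{z}) = r(z), \qquad
    \eta\overline{z} = \overline{z\eta^{-1}}, \qquad
    \overline{z}\gamma = \overline{\gamma^{-1}z}.
\]
It is an $(H,G)$-equivalence, and its opposite is $Z$.

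\subsection*{Translation by a slice}
By a \emph{slice} we mean a compact open subset of $Z$ on which $r$ and $s$ are both
injective.

\begin{lemma}\label{lem:slices}
The map $(x,y) \mapsto [x,y]$ is continuous, and the slices form a basis for the topology
of $Z$.
\end{lemma}
\begin{proof}
By~\eqref{eq:principal}, $(\gamma,y) \mapsto (\gamma y, y)$ is a continuous bijection of
$G * Z$ onto $D := \{(x,y) : s(x) = s(y)\}$. It is closed by properness, so its inverse
$(x,y) \mapsto ([x,y],y)$ is continuous. The diagonal
$\{(x,y) \in D : [x,y] \in \go\}$ is therefore open in $D$, which says that $s$ is locally
injective. Applying this to $Z^{\op}$ shows that $r$ is too. So $r$ and $s$, being
continuous and open, are local homeomorphisms. Since $\go$ has a basis of compact open
sets, the slices form a basis for $Z$.
\end{proof}

\begin{lemma}\label{lem:translation}
Let $W$ be a slice. The sets
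\[
    G_W := \{\gamma \in G : s(\gamma) \in r(W)\}
    \quad\text{ and }\quad
    Z_W := \{z \in Z : s(z) \in s(W)\}
\]
are clopen, and there is a homeomorphism $t_W : G_W \to Z_W$ such that
$t_W(\gamma) = \gamma w$ whenever $w \in W$ and $r(w) = s(\gamma)$.
\end{lemma}
\begin{proof}
The maps $r|_W$ and $s|_W$ are homeomorphisms onto compact open, hence clopen, sets. So
$G_W$ and $Z_W$ are clopen, and the maps
\[
    \gamma \mapsto \gamma\,(r|_W)^{-1}(s(\gamma))
    \quad\text{ and }\quad
    z \mapsto \big[z, (s|_W)^{-1}(s(z))\big]
\]
between them are continuous. They are mutually inverse, because each pairs $\gamma$ with
$z$ exactly when $z = \gamma w$ for some $w \in W$.
\end{proof}

\section{Main result}

A \emph{Morita context} $(A,B,M,N,\psi,\phi)$ consists of rings $A$ and $B$, an $A$--$B$
bimodule $M$, a $B$--$A$ bimodule $N$, and bimodule homomorphisms
$\psi : M \otimes_B N \to A$ and $\phi : N \otimes_A M \to B$ satisfying
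\begin{equation}\label{eq:context}
    \psi(f,g) \cdot f' = f \cdot \phi(g,f')
    \quad\text{ and }\quad
    \phi(g,f) \cdot g' = g \cdot \psi(f,g')
\end{equation}
for $f,f' \in M$ and $g,g' \in N$. Here $\psi(f,g)$ stands for $\psi(f \otimes g)$, and
likewise for $\phi$. The context is \emph{surjective} if $\psi$ and $\phi$ are onto. As in
\cite{CS}, we call $A$ and $B$ \emph{Morita equivalent} if they admit such a context.

\begin{theorem}[Clark--Sims]\label{thm:main}
Let $Z$ be an equivalence between Hausdorff ample groupoids $G$ and $H$, and let $R$ be a
commutative ring with identity. Put $A = A_R(G)$, $B = A_R(H)$, $M = A_R(Z)$ and
$N = A_R(Z^{\op})$. For $a \in A$, $b \in B$, $f \in M$ and $g \in N$, set
\begin{align*}
(a \cdot f)(z) &= \sum_{\gamma x = z} a(\gamma) f(x), &
(b \cdot g)(\overline{z}) &= \sum_{\eta\overline{y} = \overline{z}} b(\eta) g(\overline{y}), \\
(f \cdot b)(z) &= \sum_{x\eta = z} f(x) b(\eta), &
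(g \cdot a)(\overline{z}) &= \sum_{\overline{y}\gamma = \overline{z}} g(\overline{y}) a(\gamma), \\
\psi(f,g)(\gamma) &= \sum_{x = \gamma y} f(x) g(\overline{y}), &
\phi(g,f)(\eta) &= \sum_{y\eta = x} g(\overline{y}) f(x).
\end{align*}
Then $(A,B,M,N,\psi,\phi)$ is a surjective Morita context. In particular, $A_R(G)$ and
$A_R(H)$ are Morita equivalent.
\end{theorem}
\begin{proof}
In each sum, either variable determines the other and runs through one fibre of $r$ or
$s$. A compact set is covered by finitely many slices or bisections, so it meets each
fibre in a finite set. Hence these sums and their iterates have finitely many nonzero
terms. Replacing $Z$ by $Z^{\op}$ exchanges the two columns of formulas. So each statement
that we prove about the left column also holds for the right column.

\emph{The operations are defined, and $\psi$ is onto.} Let $W$ be a slice, and write
$\overline{W}$ for its copy in $Z^{\op}$. Lemma~\ref{lem:translation} gives
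\begin{equation}\label{eq:key}
    a \cdot 1_W = a \circ t_W^{-1} \in M
    \quad\text{ and }\quad
    \psi(f, 1_{\overline{W}}) = f \circ t_W \in A.
\end{equation}
By Lemmas~\ref{lem:span} and~\ref{lem:slices}, the $1_W$ span $M$ and the
$1_{\overline{W}}$ span $N$. So $A \cdot M \subseteq M$ and $\psi(M,N) \subseteq A$. The
right action is the left action on $N$ in other notation: we have
$(f \cdot b)(z) = (b^* \cdot \overline{f})(\overline{z})$, where
$b^*(\eta) = b(\eta^{-1})$ and $\overline{f}(\overline{x}) = f(x)$. So
$M \cdot B \subseteq M$ as well.

If $a$ vanishes off $G_W$, then~\eqref{eq:key} gives
\[
    \psi(a \cdot 1_W, 1_{\overline{W}}) = a \circ t_W^{-1} \circ t_W = a.
\]
The clopen sets $G_W$ cover $G$, because the slices cover $Z$ and $r(Z) = \go$. By
Lemma~\ref{lem:span}, every element of $A$ is thus a finite sum of values of $\psi$.

\emph{The identities hold.} Let $a' \in A$, $b' \in B$ and $f' \in M$. Both bracketings of
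$aa'f$, of $afb$ and of $fbb'$ have as their value at $z$ the sum over all factorisations
$z = \gamma\gamma'x$, $z = \gamma x\eta$ and $z = x\eta\eta'$ respectively. So $M$ is a
bimodule. Expanding the definitions gives
\begin{alignat*}{2}
\psi(a \cdot f, g)(\gamma)
    &= \sum_{\alpha x = \gamma y} a(\alpha) f(x) g(\overline{y})
    &&= (a * \psi(f,g))(\gamma), \\
\psi(f \cdot b, g)(\gamma)
    &= \sum_{x\eta = \gamma y} f(x) b(\eta) g(\overline{y})
    &&= \psi(f, b \cdot g)(\gamma), \\
\psi(f, g \cdot a)(\gamma)
    &= \sum_{x = \gamma\alpha^{-1} y} f(x) g(\overline{y}) a(\alpha)
    &&= (\psi(f,g) * a)(\gamma).
\end{alignat*}
So $\psi$ defines a bimodule homomorphism $M \otimes_B N \to A$, which is onto by the
first part. Finally,
\[
(\psi(f,g) \cdot f')(z)
    = \sum_{\gamma y \eta = z} f(\gamma y)\, g(\overline{y})\, f'(y\eta)
    = (f \cdot \phi(g,f'))(z).
\]
Here we use~\eqref{eq:principal} to write the argument of $f'$ uniquely as $y\eta$ on the
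left, and the argument of $f$ uniquely as $\gamma y$ on the right. This is the first
identity in~\eqref{eq:context}, and the second is the same identity for $Z^{\op}$.
\end{proof}

\begin{rmk}
The statement in \cite[Theorem~5.1]{CS} is phrased in terms of the linking groupoid
$L = G \sqcup Z \sqcup Z^{\op} \sqcup H$. Its multiplication extends the two groupoid
products and the four actions by setting $x\overline{y} = \gamma$ when $x = \gamma y$, and
$\overline{y}x = \eta$ when $y\eta = x$. Extension by zero identifies our $M$ and $N$ with
the elements of $A_R(L)$ supported in $Z$ and in $Z^{\op}$, and our six sums are then
exactly convolution in $L$. So Theorem~\ref{thm:main} gives the same context as
\cite{CS}. Lemma~\ref{lem:slices} also recovers the fact that $L$ is ample. The bimodules
are unitary, since $1_{r(W)} \cdot 1_W = 1_W = 1_W \cdot 1_{s(W)}$ for every slice $W$.
\end{rmk}

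\begin{rmk}
The same proof covers the setting of \cite{St14}, where only the unit spaces need be
Hausdorff. There properness is replaced by the requirement that $\gamma$ and $\eta$
in~\eqref{eq:principal} depend continuously on $(x,y)$, which is all that we took from it.
The module $A_R(X)$ is now the span of the $1_K$ with $K$ compact, open and Hausdorff.
Lemmas~\ref{lem:slices} and~\ref{lem:translation} are unchanged, and homeomorphisms
between clopen sets still preserve these spans. The partition in Lemma~\ref{lem:span}
still applies to the clopen cover $\{G_W\}$. To see that the $1_W$ span $M$, apply it
inside each $K$ to the slices contained in $K$, which are clopen in $K$. The rest of the
proof of Theorem~\ref{thm:main} applies as written.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AKM} C. Antunes, J. Ko and R. Meyer, \emph{The bicategory of groupoid
correspondences}, New York J. Math. \textbf{28} (2022), 1329--1364.

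\bibitem{BD} J. Block and C. Daenzer, \emph{Mukai duality for gerbes with connection},
arXiv:0803.1529.

\bibitem{CS} L. O. Clark and A. Sims, \emph{Equivalent groupoids have Morita equivalent
Steinberg algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 2062--2075;
arXiv:1311.3701.

\bibitem{MRY} R. Meyer, F. Rodatz and T. Yusof, \emph{A bicategorical perspective on
Steinberg algebras}, arXiv:2606.21952.

\bibitem{Miller} A. Miller, \emph{Ample groupoid homology and \'etale correspondences},
arXiv:2304.13473.

\bibitem{Mrcun} J. Mr\v{c}un, \emph{Stability and invariants of Hilsum--Skandalis maps},
arXiv:math/0506484.

\bibitem{MRW} P. S. Muhly, J. N. Renault and D. P. Williams, \emph{Equivalence and
isomorphism for groupoid $C^*$-algebras}, J. Operator Theory \textbf{17} (1987), 3--22.

\bibitem{SW} A. Sims and D. P. Williams, \emph{Renault's equivalence theorem for reduced
groupoid $C^*$-algebras}, J. Operator Theory \textbf{68} (2012), 223--239.

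\bibitem{St10} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup
algebras}, Adv. Math. \textbf{223} (2010), 689--727.

\bibitem{St14} B. Steinberg, \emph{Modules over \'etale groupoid algebras as sheaves},
J. Aust. Math. Soc. \textbf{97} (2014), 418--429; arXiv:1406.0088.

\end{thebibliography}

\end{document}
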